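\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand*{\C}{\mathbb{C}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Quantization below half the Heisenberg length]
{Quantization of hyperbolic manifolds \\ below half the Heisenberg length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berry and Keating predicted that the individual energy levels of a
chaotic system can be computed from the periodic orbits whose periods
are at most half the Heisenberg time. We prove this for the Laplacian
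on every closed orientable hyperbolic manifold, and we show that one
half is not the true threshold. From the volume and the closed
geodesics up to $c_n$ times the Heisenberg length, where $c_2=1/\pi$
and $c_3=1/4$, we construct an explicit function whose zeros reproduce
the eigenvalues, with multiplicity, up to an exponentially small error.
Nothing is assumed about the spacing of the eigenvalues. The constant
$c_n$ is optimal among all rules that rely only on the functional
equation of the Selberg zeta function and on growth bounds. The main
step is an identity that recovers the omitted part of the orbit
expansion from a weighted Hilbert transform of the retained part.
\end{abstract}

\maketitle

\section{Introduction} \label{section_1}

Let $M$ be a closed connected orientable hyperbolic manifold of
dimension $n\ge2$ and volume $V$, and put $\rho:=(n-1)/2$. Write the
eigenvalues of its Laplacian, in increasing order and with
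multiplicity, as
\[
  \lambda_j=\rho^2+r_j^2,\qquad r_j\in[0,\infty)\cup i(0,\rho],
\]
and let $\Sigma$ be the multiset of all $\pm r_j$. The mean density of
$\Sigma$ at $t\in\R$ is $p(t)/\pi$, where
\[
  p(t):=\frac{2\pi V}{(4\pi)^{n/2}\Gamma(n/2)}
  \left|\frac{\Gamma(\rho+it)}{\Gamma(it)}\right|^2 .
\]
We set $\theta(t):=\int_0^tp(s)\,ds$. The \emph{Heisenberg length} is
$L_H(t):=2p(t)$, that is, $2\pi$ divided by the mean spacing. Our
subject is the length up to which the closed geodesics of $M$ are
needed to compute the individual points of $\Sigma$.

For an oriented closed geodesic $\gamma$, not necessarily primitive,
let $\ell_\gamma$ be its length, $\ell_\gamma^\sharp$ its primitive
length, and $P_\gamma$ its linearized Poincar\'e map. Put
$A_\gamma:=\ell_\gamma^\sharp|\det(I-P_\gamma)|^{-1/2}$. The Selberg
zeta function, at the point $s=\rho-iz$, is
\begin{equation} \label{eq_101}
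  Z(z):=\exp\Bigl(-\sum_\gamma\frac{A_\gamma}{\ell_\gamma}
  e^{iz\ell_\gamma}\Bigr)=\sum_{\ell}a_\ell e^{iz\ell}
  \qquad(\Im z>\rho).
\end{equation}
The last sum runs over all finite sums $\ell\ge0$ of lengths. Each
coefficient $a_\ell$ is real and involves only geodesics of length at
most $\ell$. The continuation of $Z$ vanishes on $\Sigma$ and
satisfies the functional equation
\begin{equation} \label{eq_102}
  e^{-i\theta(t)}Z(t)\in\R\qquad(t\in\R).
\end{equation}

The problem of quantizing a chaotic system by its periodic orbits goes
back to Gutzwiller~\cite{Gu71}. Its difficulty is that the number of
orbits grows exponentially, so that sums such as \eqref{eq_101} converge
absolutely only far from the real axis. By analogy with the
Riemann--Siegel formula, Berry and Keating~\cite{BK90} conjectured that
the levels are approximated by the solutions of
\begin{equation} \label{eq_103}
  \sum_{\ell\le L_H(t)/2}a_\ell\cos(\ell t-\theta(t))=0,
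\end{equation}
and hence that the orbits up to half the Heisenberg length suffice.

We shorten this sum and add a correction. For $T\ge2$, define
\begin{equation} \label{eq_104}
  L(T):=\frac1\pi\int_{-T}^T\frac{p(s)}{\sqrt{T^2-s^2}}\,ds .
\end{equation}
Since $p(t)$ is asymptotic to a multiple of $|t|^{n-1}$, we have
\[
  \lim_{T\to\infty}\frac{L(T)}{L_H(T)}
  =c_n:=\frac{\Gamma(n/2)}{2\sqrt\pi\,\Gamma((n+1)/2)}<\frac12 .
\]
For $|t|\le T$, introduce the weight
\begin{equation} \label{eq_105}
\begin{aligned}
  W(t)&:=\frac2\pi\int_{|t|}^Tu\sqrt{T^2-u^2}
  \int_0^T\frac{p(s)-p(u)}{s^2-u^2}\frac{ds}{\sqrt{T^2-s^2}}\,du,\\
  w(t)&:=\frac{e^{W(t)}}{T+\sqrt{T^2-t^2}},
\end{aligned}
\end{equation}
which depends only on $n$, $V$, and $T$. For $|t|<T$, set
\begin{equation} \label{eq_106}
\begin{aligned}
  F_T(t):=\sum_{\ell\le L(T)}a_\ell\Bigl(&w(t)\cos(\ell t-\theta(t))\\
  &-\frac1\pi\,\mathrm{p.v.}\!\int_{-T}^T
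  \frac{w(s)\sin(\ell s-\theta(s))}{s-t}\,ds\Bigr).
\end{aligned}
\end{equation}
This finite sum extends holomorphically to the strip $|\Re z|<T$
(Lemma~\ref{lem_3_2}). Our main theorem locates its zeros.

\begin{theorem} \label{thm_1}
Let $n\ge2$ and $\ell_0>0$. There are constants $c_0,C_0>0$ such that
the following holds whenever $M$ has dimension $n$ and systole at least
$\ell_0$. Let $T\ge2$ and $0<\eps<1$ satisfy
\begin{equation} \label{eq_107}
  \eps^{3/2}T\ge C_0\log(2+VT).
\end{equation}
Then, for all $T'$ in a subset of $[(1-\eps)T,(1-\eps)T+1]$ of measure
greater than $1/2$, there is a bijection between the zeros of $F_T$ and
the points of $\Sigma$ in the rectangle
\[
  |\Re z|<T',\qquad|\Im z|<\rho+1,
\]
both counted with multiplicity, which moves each point by at most
$\exp(-c_0\eps^{3/2}T)$.
\end{theorem}

For fixed $M$, we may let $\eps$ tend to zero, for instance with
$\eps=T^{-1/2}$. Thus every $r_j\le r$ is obtained from the geodesics
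of length at most $(c_n+o(1))L_H(r)$, with an error smaller than any
power of the mean spacing. No level is missed and no spurious level
appears. The eigenvalues may be multiple or arbitrarily close to one
another. This proves the prediction of Berry and Keating about the
orbits that suffice, in the case of constant curvature. It also
replaces the factor $1/2$ by $1/\pi$ for surfaces and by $1/4$ for
three-manifolds. We do not prove that the uncorrected equation
\eqref{eq_103} has the right solutions, and we do not treat variable
curvature.
\medskip

The next theorem shows that \eqref{eq_104} is the exact threshold for
any rule of this kind.

\begin{theorem} \label{thm_2}
Fix $M$ and $\eta>0$. For all sufficiently large $T$ and every
$\alpha\in[-1,1]$, there is a real continuous function $b$ with
$|b(\ell)|\le e^{\eta\ell}$ such that
\[
  \widetilde Z(z):=Z(z)+\int_{L(T)}^\infty b(\ell)e^{iz\ell}\,d\ell
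\]
continues holomorphically to the closed upper half-plane, has finite
order there, satisfies \eqref{eq_102}, and takes the value
$e^{-i\theta(T)}\widetilde Z(T)=\alpha$.
\end{theorem}

The expansions of $Z$ and $\widetilde Z$ agree up to length $L(T)$. The
added density $b$ is small in comparison with the density
$e^{\rho\ell}/\ell$ of the terms in the exponent of \eqref{eq_101}.
Hence the terms up to $L(T)$, the functional equation, and such growth
bounds cannot decide whether $T$ is a zero. On the other hand, by
Theorem~\ref{thm_1}, these terms determine all zeros up to
$T-O(T^{1/3}(\log T)^{2/3})$. We do not claim that $\widetilde Z$ is the
zeta function of a manifold.

Since the constants in Theorem~\ref{thm_1} do not depend on the volume,
we also obtain a quantitative form of Huber's theorem~\cite{Hu59} that
the length spectrum of a surface determines its Laplace spectrum. Under
\eqref{eq_107}, two surfaces of area $V$ and systole at least $\ell_0$
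whose length spectra agree up to $VT/\pi$ have exponentially close
eigenvalues up to $1/4+(1-\eps)^2T^2$ (Corollary~\ref{cor_5_1}).
\medskip

The cutoff in \eqref{eq_103} has been derived in several ways.
Keating~\cite{Ke92} obtained it formally from the functional equation,
and Bogomolny~\cite{Bo92} from a transfer operator. The closest
predecessor of \eqref{eq_106} is the second paper of Berry and
Keating~\cite{BK92}. It combines Cauchy's formula, the functional
equation, and a Gaussian factor to produce a convergent expansion that
is smoothly cut off around $L_H/2$. Quantization rules for hyperbolic
surfaces were studied by Aurich and Steiner~\cite{AS92} and by Aurich
and Bolte~\cite{AB92}. We take the use of Cauchy's formula from
\cite{BK92}, but replace the Gaussian by an extremal factor. To our
knowledge, neither a cutoff below $L_H/2$ nor an error bound for the
individual levels has been established before. On metric graphs, a rule
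of the form \eqref{eq_103} is exact \cite{KS99}. There the mean density
is constant, and \eqref{eq_104} returns $L_H/2$. The gain on a manifold
comes from the lower density at lower energies.

Booker and Str\"ombergsson~\cite{BS07} showed how to certify eigenvalues
numerically by optimizing the test function in the trace formula. For
$L$-functions, Farmer and Ryan~\cite{FR14} found experimentally that
optimizing the approximate functional equation gives more accuracy than
one would expect from the available coefficients. In a different
direction, a finite initial part of the length spectrum of a surface
determines the whole of it, with a cutoff depending on the genus and
the systole \cite[Chapter~10]{Bu92}. That result rests on the finite
dimension of Teichm\"uller space and gives no formula for the
eigenvalues. It does show that Theorem~\ref{thm_2} cannot be realized
by surfaces of bounded geometry as $T\to\infty$.

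Here is the idea of the proofs. By solving a mixed boundary value
problem, we construct a function $m$ in the upper half-plane with three
properties. It equals $we^{-i\theta}$ on $(-T,T)$, it has modulus at
most $1$ on the rest of the real axis, and it grows no faster than
$e^{-iL(T)z}$. Let $Z_L$ be the part of \eqref{eq_101} with
$\ell\le L(T)$. Then $m(Z-Z_L)$ decays at infinity, and by
\eqref{eq_102} its imaginary part on $(-T,T)$ is determined by $Z_L$.
Cauchy's formula gives
\[
  mZ-F_T=O\bigl(\exp(CVT^{n-1})\bigr),
\]
which is Theorem~\ref{thm_3_3}. Away from $\pm T$, the weight $w$ is at
least $\exp(cVT^n)$. The additional power of $T$ absorbs both the
exponential growth of the number of geodesics and any clustering of the
eigenvalues. Theorem~\ref{thm_2} is obtained by correcting the phase of
$1/m$ outside $(-T,T)$.
\medskip

Section~\ref{section_2} collects upper and lower bounds for $Z$ that
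are uniform in the volume. In Section~\ref{section_3} we construct $m$
and prove the identity just described. Theorem~\ref{thm_1} is proved in
Section~\ref{section_4}. Section~\ref{section_5} contains the proof of
Theorem~\ref{thm_2} and the comparison of two manifolds.
Section~\ref{section_6} evaluates the cutoff and the weight in
dimensions two and three.

\section{Preliminaries} \label{section_2}

From now on, $M$ has systole at least $\ell_0$.

\subsection{Notation and the trace formula} \label{section_2_1}

The letters $c$ and $C$ denote positive constants that may change from
line to line. Except in Section~\ref{section_5_1}, they depend only on
$n$ and $\ell_0$. In particular, $V\ge c$. We write
$\C_+:=\{z:\Im z>0\}$ and
\[
  Y:=\rho+1,\qquad L:=L(T),\qquad K:=VT^{n-1}.
\]
Up to a positive factor depending on $n$, the function $p(t)/V$ equals
\[
  \prod_{k=0}^{\rho-1}(t^2+k^2)\qquad\text{or}\qquad
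  t\tanh(\pi t)\prod_{k=0}^{\rho-3/2}\bigl(t^2+(k+\tfrac12)^2\bigr),
\]
according as $n$ is odd or even. Hence $p$ is even, holomorphic for
$|\Im z|<1/2$, and nonnegative and increasing on $[0,\infty)$. Moreover,
\begin{equation} \label{eq_201}
  |p(z)|\le CV(1+|z|)^{n-1}\quad(|\Im z|\le\tfrac13),\qquad
  p'(t)\ge cVt^{n-2}\quad(t\ge1).
\end{equation}
It follows that $cK\le L\le p(T)\le CK$.

Let $h$ be even, holomorphic, and $O((1+|r|)^{-n-\delta})$ in a strip
$|\Im r|\le\rho+\delta$ with $\delta>0$. The Selberg trace formula
(\cite{Se56}, \cite[Chapter~XI]{Ch84}) states that
\begin{equation} \label{eq_202}
  \sum_jh(r_j)=\frac1\pi\int_0^\infty h(r)p(r)\,dr
  +\sum_\gamma A_\gamma\,\frac1{2\pi}\int_\R h(r)e^{-ir\ell_\gamma}\,dr .
\end{equation}

A maximal $1$-separated subset of $M$ has at most $CV$ points. A closed
geodesic of length at most $x$ is freely homotopic to a loop of length
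at most $x+2$ based at one of them. Each orbit of $\pi_1(M)$ in
hyperbolic space is $\ell_0$-separated, so there are at most
$CVe^{2\rho x}$ such geodesics. We also have
$|\det(I-P_\gamma)|^{1/2}\ge e^{\rho\ell_\gamma}(1-e^{-\ell_0})^{n-1}$.
Therefore both series in \eqref{eq_101} converge absolutely for
$\Im z>\rho$, and
\begin{equation} \label{eq_203}
  |\log Z(z)|\le CV\quad(\Im z\ge Y),\qquad
  \sum_\ell|a_\ell|e^{-Y\ell}\le e^{CV}.
\end{equation}
Consequently, $Z_L(z):=\sum_{\ell\le L}a_\ell e^{iz\ell}$ satisfies
\begin{equation} \label{eq_204}
\begin{aligned}
  |Z_L(z)|&\le e^{CK}&&(\Im z\ge0),\\
  |Z(z)-Z_L(z)|&\le e^{CV-L(\Im z-Y)}&&(\Im z\ge Y).
\end{aligned}
\end{equation}

\subsection{Continuation and growth of the zeta function}
\label{section_2_2}

The next lemma is classical \cite{Se56,Ga77}. We include its derivation
in order to fix the normalization.

\begin{lemma} \label{lem_2_1}
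The function $Z$ is holomorphic for $\Im z>-1/3$ and has finite order
for $\Im z\ge-1/4$. Its zeros in $\Im z>-1/3$ are exactly the points of
$\Sigma$ in that region, with multiplicity. On $\R\setminus\Sigma$ we
have $\Im(Z'/Z)=p$, and \eqref{eq_102} holds.
\end{lemma}

\begin{proof}
Put $Q(r):=\prod_{k=1}^n(r^2+(\rho+k)^2)$. For $\Im z>\rho$, apply
\eqref{eq_202} to
\[
  h(r)=\frac{Q(z)}{Q(r)(r^2-z^2)}
  =\frac1{r^2-z^2}+\sum_{k=1}^n\frac{q_k(z)}{r^2+(\rho+k)^2},
\]
where the $q_k$ are real polynomials. The function $1/(r^2-z^2)$
contributes
$\frac{i}{2z}\sum_\gamma A_\gamma e^{iz\ell_\gamma}=-Z'(z)/(2zZ(z))$ to
the sum over geodesics. Thus, with a real polynomial $q$,
\begin{equation} \label{eq_205}
  \frac{Z'}{Z}(z)=\sum_j\frac{2zQ(z)}{Q(r_j)(z^2-r_j^2)}
  +\frac{Q(z)}\pi\int_\R\frac{p(r)\,dr}{Q(r)(r-z)}+q(z).
\end{equation}
By Weyl's law, the series converges locally uniformly off $\Sigma$. Its
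$j$th term differs from $2z/(z^2-r_j^2)$ by a polynomial of degree less
than $2n$. Differentiating $2n$ times, we see that the series differs
by a polynomial from the logarithmic derivative of the Weierstrass
product of genus $2n$ over $\Sigma$. Moving the contour to $\Im r=-1/3$
continues the integral to $\Im z>-1/3$, and it is bounded for
$\Im z\ge-1/4$. Integration of \eqref{eq_205} now gives the assertions
on the continuation, the order, and the zeros.

On the real axis, the series and $q$ are real, and the middle term has
imaginary part $p$. Hence $e^{-i\theta}Z$ has real logarithmic
derivative, so it is a constant multiple of a real analytic function.
It is real on the imaginary axis near $0$, and its order of vanishing
at $0$ is even. Its leading Taylor coefficient at $0$ is therefore
real, which proves \eqref{eq_102}.
\end{proof}

\begin{lemma} \label{lem_2_2}
Let $0<\sigma\le Y$ and $B\ge0$. Suppose that
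$\log|Z(t+i\sigma)|\le B+\sigma V(1+|t|)^{n-1}$ for all $t\in\R$. Then
\[
  \log|Z(t+iy)|\le B+C\sigma V(1+|t|)^{n-1}
  \qquad(t\in\R,\ 0\le y\le\sigma),
\]
where $C$ does not depend on $\sigma$ or $B$.
\end{lemma}

\begin{proof}
Fix $t_0\in\R$, put $\kappa:=\pi/(6\sigma)$, and consider the harmonic
function
\[
  v(t+iy):=C_1\sigma V(1+|t_0|)^{n-1}
  \cosh(\kappa(t-t_0))\cos(\kappa y+\pi/6).
\]
The cosine is at least $1/2$ for $0\le y\le\sigma$. Since
$\kappa\ge\pi/(6Y)$, we can choose $C_1$, independently of $\sigma$ and
$t_0$, so that for all $t\in\R$
\[
  v(t+i\sigma)\ge\sigma V(1+|t|)^{n-1},\qquad-\partial_yv(t)>p(t).
\]
The subharmonic function $u:=\log|Z|-v$ tends to $-\infty$ at both ends
of the strip $0\le y\le\sigma$, because $Z$ has finite order. It
therefore attains its maximum on the boundary. At a real point, either
$u=-\infty$ or $\partial_yu=-p-\partial_yv>0$ by Lemma~\ref{lem_2_1}.
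Hence the maximum is attained on $y=\sigma$, where $u\le B$. Taking
$t=t_0$ gives the claim.
\end{proof}

By \eqref{eq_203}, the lemma applies with $\sigma=Y$ and $B=CV$. Also,
\eqref{eq_102} gives $|Z(\bar z)|=e^{2\Im\theta(z)}|Z(z)|$ for
$|\Im z|\le1/4$. Together with \eqref{eq_201}, this yields
\begin{equation} \label{eq_206}
  \log|Z(z)|\le CV(1+|\Re z|)^{n-1}\qquad(\Im z\ge-1/4).
\end{equation}

\subsection{A lower bound away from the spectrum} \label{section_2_3}

\begin{lemma} \label{lem_2_3}
Let $|t_0|\le T$. At most $CK$ points of $\Sigma$ satisfy
$|\Re z-t_0|\le2$. If $0<\delta\le1/2$, then
\begin{equation} \label{eq_207}
  |Z(z)|\ge\delta^{CK}
\end{equation}
whenever $|\Re z|\le T$, $0\le\Im z\le Y$, and $\dist(z,\Sigma)\ge\delta$.
\end{lemma}

\begin{proof}
Let $\varphi$ map the unit disc conformally onto the rectangle
$|\Re z-t_0|<3$, $-1/4<\Im z<Y+1$, with $\varphi(0)=t_0+iY$. There is
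$a<1$, depending only on $n$, such that $\varphi(\{|\zeta|\le a\})$
contains the rectangle $|\Re z-t_0|\le2$, $0\le\Im z\le Y$. Put
$a':=(1+a)/2$ and $f:=Z\circ\varphi$. By \eqref{eq_206} and
\eqref{eq_203}, we have $|f|\le e^{CK}$ and $|f(0)|\ge e^{-CK}$.
Jensen's formula shows that $f$ has $N\le CK$ zeros $\zeta_i$ in
$|\zeta|\le a'$. Since $\Sigma$ is invariant under conjugation, the
first assertion follows.

Let $\mathcal B$ be the Blaschke product with the zeros $\zeta_i$. The
quotient $f/\mathcal B$ satisfies the same two bounds as $f$ and has no
zeros in $|\zeta|<a'$. Harnack's inequality gives
$|f/\mathcal B|\ge e^{-CK}$ on $|\zeta|\le a$. Let $|\zeta|\le a$ and
$\dist(\varphi(\zeta),\Sigma)\ge\delta$. Then
$|\zeta-\zeta_i|\ge c\delta$, because $\varphi$ is Lipschitz on
$|\zeta|\le a'$. Thus $|\mathcal B(\zeta)|\ge(c\delta)^N$, and
\eqref{eq_207} follows.
\end{proof}

\section{Preparations for the proofs} \label{section_3}

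\subsection{The extremal multiplier} \label{section_3_1}

For $z\in\C_+$, let $R(z):=\sqrt{T^2-z^2}$ be the root with positive
real part. It extends continuously to $\R$. It is positive on $(-T,T)$,
purely imaginary on the rest of $\R$, and asymptotic to $-iz$ at
infinity. Define
\begin{equation} \label{eq_301}
\begin{aligned}
  g(z)&:=-\frac1\pi\int_{-T}^T\frac{R(z)}{s-z}\,\frac{p(s)}{R(s)}\,ds,\\
  G(z)&:=-i\theta(T)+\int_T^zg(\zeta)\,d\zeta .
\end{aligned}
\end{equation}
This is the Keldysh--Sedov solution of a mixed boundary value problem
(see \cite{Mu53}). In the language of weighted potential theory,
\eqref{eq_104} is an equation of Mhaskar--Rakhmanov--Saff type
(see \cite{ST97}). We extend $W$ by zero outside $[-T,T]$.

\begin{lemma} \label{lem_3_1}
The functions $g$ and $G$ are holomorphic in $\C_+$ and continuous on
its closure, and $G(-\bar z)=\overline{G(z)}$. They have the following
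properties.
\begin{enumerate}
\item[(i)] $\Re G=W$ on $\R$, and $\Im G=-\theta$ on $[-T,T]$.
\item[(ii)] $0\le-\Im g\le p(T)$. Consequently, for $y\ge0$,
\[
  W(t)\le\Re G(t+iy)\le W(t)+p(T)y .
\]
\item[(iii)] $G(z)+iLz$ is bounded on $\C_+$, and $\Re G(z)\ge L\Im z$.
\item[(iv)] $W(t)\ge cVT^{n-3/2}(T-|t|)^{3/2}$ for $|t|\le T$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the elementary formula
\begin{equation} \label{eq_302}
  \frac1\pi\int_{-T}^T\frac{R(z)}{s-z}\,\frac{ds}{R(s)}=i
  \qquad(z\in\C_+).
\end{equation}
It shows that $g(z)+ip(T)$ is $-R(z)/\pi$ times the Cauchy integral of
$(p-p(T))/R$. This density is H\"older continuous and vanishes at
$\pm T$, so $g$ is continuous up to the real axis. For real $|t|>T$,
the value $g(t)$ is purely imaginary. For $|t|<T$, the Plemelj formula,
\eqref{eq_302}, and the evenness of $p$ give $\Im g(t)=-p(t)$ and
\[
  \Re g(t)
  =-\frac{2tR(t)}\pi\int_0^T\frac{p(s)-p(t)}{s^2-t^2}\,\frac{ds}{R(s)}
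  =W'(t).
\]
This proves (i). The symmetry of $G$ follows from
$g(-\bar z)=-\overline{g(z)}$ and $G(0)\in\R$.

For $z\in\C_+$ and $|s|<T$, we have
\[
  \arg\frac{R(z)}{s-z}
  =\frac\pi2+\frac{\arg(z-T)+\arg(z+T)}2-\arg(z-s).
\]
This lies in $(0,\pi)$, because
$0<\arg(z+T)<\arg(z-s)<\arg(z-T)<\pi$. In view of \eqref{eq_302},
$-\Im g(z)$ is therefore an average of $p$ with respect to a
probability measure on $[-T,T]$. Since $\partial_y\Re G=-\Im g$, we
obtain (ii).

For $|z|>T$, both $R(z)=-iz\sqrt{1-T^2/z^2}$ and the Cauchy integral of
$p/R$ have Laurent expansions in odd powers of $z$. Hence
$g(z)=-iL+O(|z|^{-2})$ by \eqref{eq_104}, and $G(z)+iLz$ is bounded.
Its real part is a bounded harmonic function with boundary values
$W\ge0$. This proves (iii).

The integrand in \eqref{eq_105} is nonnegative. For $s,u\in[T/2,T]$,
we have $(p(s)-p(u))/(s^2-u^2)\ge cVT^{n-3}$ by \eqref{eq_201}. Thus
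\[
  -W'(u)\ge cVT^{n-3/2}(T-u)^{1/2}\qquad(T/2\le u\le T).
\]
Integration gives (iv) for $|t|\ge T/2$, and monotonicity of $W$ gives
it for $|t|<T/2$.
\end{proof}

Set
\[
  m(z):=\frac{e^{G(z)}}{T+R(z)} .
\]
Then $m=we^{-i\theta}$ on $[-T,T]$. Since $\Re R\ge0$, we have
\begin{equation} \label{eq_303}
  \max(T,|z|)\le|T+R(z)|\le2T+|z|\qquad(\Im z\ge0).
\end{equation}

\subsection{The complete and truncated spectral functions}
\label{section_3_2}

Let $S_T:=\{z:|\Re z|<T\}$. For $z\in S_T\cap\C_+$, put
$F(z):=m(z)Z(z)$ and
\begin{equation} \label{eq_304}
  F_T(z):=m(z)Z_L(z)-\frac1\pi\int_{-T}^T\frac{\Im(mZ_L)(s)}{s-z}\,ds .
\end{equation}

\begin{lemma} \label{lem_3_2}
Both functions extend holomorphically to $S_T$ and are real on
$(-T,T)$, where $F_T$ is given by \eqref{eq_106}. The zeros of $F$ are
exactly the points of $\Sigma$ in $S_T$, with multiplicity.
\end{lemma}

\begin{proof}
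On $[-T,T]$, the function
$m(t)Z_L(t)=w(t)\sum_{\ell\le L}a_\ell e^{i(\ell t-\theta(t))}$ is
H\"older continuous. By the Plemelj formula, \eqref{eq_304} extends
continuously to $(-T,T)$, with the real values \eqref{eq_106}. The
function $F=we^{-i\theta}Z$ is real there by \eqref{eq_102}. Schwarz
reflection extends both functions to $S_T$. Applied to $me^{i\theta}$,
it also shows that $m$ is holomorphic and nonzero near each point of
$(-T,T)$. Since $m$ has no zeros in $\C_+$, the last assertion follows
from Lemma~\ref{lem_2_1} and the symmetry of $\Sigma$.
\end{proof}

\subsection{Recovery of the long orbits from the short ones}
\label{section_3_3}

Let $D:=(S_T\cap\C_+)\cup\{z:\Im z>Y\}$, and give $\partial D$ its
positive orientation. Put $\mathcal C:=\partial D\setminus(-T,T)$. This
contour consists of the segments joining $\pm T$ to $\pm T+iY$ and of
two horizontal rays. Define
\[
  f(z):=m(z)\bigl(Z(z)-Z_L(z)\bigr).
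\]

\begin{theorem} \label{thm_3_3}
For $z\in S_T$, we have
\begin{equation} \label{eq_305}
  F(z)-F_T(z)=\frac1{2\pi i}\int_{\mathcal C}
  \left(\frac{f(\zeta)\,d\zeta}{\zeta-z}
  -\frac{\overline{f(\zeta)}\,d\bar\zeta}{\bar\zeta-z}\right).
\end{equation}
Moreover,
\begin{equation} \label{eq_306}
  |F(z)-F_T(z)|\le e^{CK}\qquad(|\Re z|\le T-1).
\end{equation}
\end{theorem}

\begin{proof}
The function $f$ is holomorphic in $D$ and continuous on $\overline D$.
By Lemma~\ref{lem_3_1}(iii), \eqref{eq_204}, and \eqref{eq_303}, it is
$O(1/|z|)$ at infinity in $\overline D$, with a constant depending on
$M$ and $T$. For $z\in S_T\cap\C_+$, Cauchy's formula therefore gives
\[
  f(z)=\frac1{2\pi i}\int_{\partial D}\frac{f(\zeta)\,d\zeta}{\zeta-z},
  \qquad
  0=\frac1{2\pi i}\int_{\partial D}\frac{f(\zeta)\,d\zeta}{\zeta-\bar z}.
\]
Add the complex conjugate of the second equation to the first. If
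$H(z)$ denotes the right-hand side of \eqref{eq_305}, the result is
\[
  f(z)=\frac1\pi\int_{-T}^T\frac{\Im f(s)}{s-z}\,ds+H(z).
\]
Since $mZ$ is real on $(-T,T)$, we have $\Im f=-\Im(mZ_L)$ there. In
view of \eqref{eq_304}, this is \eqref{eq_305} for $z\in S_T\cap\C_+$.
Both sides are holomorphic in $S_T$, so the identity holds throughout
$S_T$.

On $\mathcal C$, we have $W(\Re\zeta)=0$ and $0\le\Im\zeta\le Y$. Hence
$|m(\zeta)|\le e^{CK}/|\zeta|$ by Lemma~\ref{lem_3_1}(ii) and
\eqref{eq_303}. We also have $|Z-Z_L|\le e^{CK}$ on $\mathcal C$. On the
two segments this follows from \eqref{eq_206} and the first bound in
\eqref{eq_204}, and on the rays from the second bound. If
$|\Re z|\le T-1$, then both $|\zeta-z|$ and $|\bar\zeta-z|$ are at least
$|\Re\zeta|-T+1$. Consequently,
\[
  |H(z)|\le e^{CK}\int_{\mathcal C}
  \frac{|d\zeta|}{|\zeta|\,(|\Re\zeta|-T+1)}\le Ce^{CK}.
\]
Since $K\ge c$, this proves \eqref{eq_306}.
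\end{proof}

\section{Proof of Theorem~\ref{thm_1}} \label{section_4}

Put $\tau:=\eps^{3/2}T$ and $\delta:=e^{-c_1\tau}$. We first choose
$c_1>0$ small and then $C_0$ large. By \eqref{eq_107}, we may assume
that $\eps T\ge2$ and $\delta<1/16$. Consider the rectangle
\[
  \mathcal R:=\{z:|\Re z|\le(1-\eps/2)T,\ |\Im z|\le Y\},
\]
on which \eqref{eq_306} holds, and let
$\mathcal N:=\{z:\dist(z,\Sigma)<\delta\}$.

On the upper half of $\mathcal R$, parts (ii) and (iv) of
Lemma~\ref{lem_3_1} give $\Re G\ge cK\tau$. Also $|T+R|\le CT\le e^{CK}$
there. Combining these bounds with \eqref{eq_207}, and using
$F(\bar z)=\overline{F(z)}$ on the lower half, we find that
\[
  \log|F(z)|\ge K(c\tau-Cc_1\tau-C)
  \qquad(z\in\mathcal R\setminus\mathcal N).
\]
Fix $c_1$ so that $Cc_1\le c/2$. If $C_0$ is sufficiently large, then
\eqref{eq_306} implies
\begin{equation} \label{eq_401}
  |F(z)-F_T(z)|<|F(z)|\qquad(z\in\mathcal R\setminus\mathcal N).
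\end{equation}

We next bound the components of $\mathcal N$. Let $|t_0|\le T$. By
Lemma~\ref{lem_2_3}, the discs of radius $\delta$ around the points of
$\Sigma$ with $|\Re z-t_0|\le2$ have total diameter at most $CK\delta$.
Since $V\ge c$, we have $K\le C(2+VT)^{n-1}$. Thus \eqref{eq_107} gives
\[
  CK\delta\le\delta^{1/2}<\tfrac14
\]
when $C_0$ is large. It follows that every component of $\mathcal N$
meeting $\mathcal R$ has diameter at most $\delta^{1/2}$. It also
follows that the lines $\Re z=\pm T'$ avoid $\mathcal N$ for all
$T'\in[(1-\eps)T,(1-\eps)T+1]$ outside a set of measure less than $1/4$.

Fix such a $T'$, and let $\mathcal R'\subset\mathcal R$ be the rectangle
in the statement of the theorem. Its horizontal sides also avoid
$\mathcal N$, because $|\Im z|\le Y-1$ on $\Sigma$. Hence each component
of $\mathcal N$ is either contained in $\mathcal R'$ or disjoint from it.
By \eqref{eq_401}, the function $F_T$ has no zeros in
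$\mathcal R'\setminus\mathcal N$. By Rouch\'e's theorem and
Lemma~\ref{lem_3_2}, each component in $\mathcal R'$ contains as many
zeros of $F_T$ as points of $\Sigma$. Pairing them within each component
moves no point by more than $\delta^{1/2}$. The theorem follows with
$c_0=c_1/2$.
\hfill $\Box$
\medskip

\begin{remark}
Dividing \eqref{eq_306} by $w$ gives a formula of Riemann--Siegel type:
\[
  \left|e^{-i\theta(t)}Z(t)-\frac{F_T(t)}{w(t)}\right|
  \le\exp\bigl(CVT^{n-1}-W(t)\bigr)\qquad(|t|\le T-1).
\]
For $|t|\le(1-\eps)T$, the exponent is at most $-c\eps^{3/2}VT^n$ under
\eqref{eq_107}. In passing to the zeros, this exponent is divided by
$K$, which bounds the size of a cluster of eigenvalues up to a constant.
\end{remark}

\section{Optimality and stability} \label{section_5}

\subsection{Proof of Theorem~\ref{thm_2}} \label{section_5_1}

In this subsection, constants may depend on $M$ and $\eta$ but not on
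$T$. We begin with the bound
\begin{equation} \label{eq_501}
  \log^+|Z(T)|=o(L)\qquad(T\to\infty).
\end{equation}
Its proof follows Littlewood's derivation of the Lindel\"of hypothesis
from the Riemann hypothesis. For $t\ge2$, the functions
$z\mapsto t^{1-n}\log Z(t+z)$ are holomorphic in the half-strip
$|\Re z|<1$, $\Im z>0$, by Lemma~\ref{lem_2_1}. Their real parts are
uniformly bounded above by \eqref{eq_206}. By \eqref{eq_203}, they tend
to zero for $\Im z\ge Y$ as $t\to\infty$. They therefore form a normal
family and tend to zero throughout the half-strip. Since
$Z(-\bar z)=\overline{Z(z)}$, the hypothesis of Lemma~\ref{lem_2_2} holds
for every $\sigma\in(0,Y]$, with some $B$ depending on $\sigma$. Letting
first $T\to\infty$ and then $\sigma\to0$ proves \eqref{eq_501}.

The function $e^{-G}$ has the phase $\theta$ on $[-T,T]$. We correct its
phase on the rest of $\R$ by inserting real zeros. For this we use the
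discretization of a measure at its centres of mass, a standard device
in potential theory (see \cite{ST97}). Put
\[
  \nu(t):=\frac1\pi\bigl(\theta(t)+\Im G(t)\bigr).
\]
By Lemma~\ref{lem_3_1}, this is an odd $C^1$ function that vanishes on
$[-T,T]$. For $t\ge T$, it satisfies
\begin{equation} \label{eq_502}
  c(t-T)\le p(t)-p(T)\le\pi\nu'(t)\le p(t).
\end{equation}
For $k\ge1$, let $I_k:=\{t\ge T:k-1\le\nu(t)\le k\}$ and $I_{-k}:=-I_k$.
Each of these intervals has $d\nu$-measure $1$, and its length satisfies
$|I_k|\le C$ by \eqref{eq_502}. Set $x_k:=\int_{I_k}x\,d\nu(x)$. For
$\Im z\ge0$, define
\[
  \Pi(z):=\prod_{k\ne0}\Pi_k(z),\qquad
  \Pi_k(z):=(z-x_k)\exp\Bigl(-\int_{I_k}\log(z-x)\,d\nu(x)\Bigr),
\]
with arguments taken in $[0,\pi]$.

In the Taylor expansion of $\log(z-x)$ at $x=x_k$, the linear term has
integral zero. Hence
\begin{equation} \label{eq_503}
  |\log\Pi_k(z)|\le\frac{|I_k|^2}{2\dist(z,I_k)^2}
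  \le C\int_{I_k}\frac{dx}{1+|z-x|^2}
\end{equation}
whenever $\dist(z,I_k)\ge\eta$. Thus $\Pi$ is holomorphic in $\C_+$ and
continuous on its closure. It satisfies $\Pi(-\bar z)=\overline{\Pi(z)}$,
and $|\Pi(z)|\le C$ for $\Im z\ge\eta$. For any $z$, the intervals not
covered by \eqref{eq_503} lie within a bounded distance of $z$. By
\eqref{eq_502}, they contribute at most $C(1+|z|)^{n-1}$ to
$\log|\Pi(z)|$. Therefore $\Pi$ has finite order.

Let $t$ be real. The factor $\Pi_k(t)$ is real unless $t$ is an interior
point of $I_k$, and in that case it is a real multiple of
$e^{i\pi\nu(t)}$. Consequently, $e^{-i\pi\nu}\Pi$ is real on $\R$.
Furthermore, $x\mapsto\log|T-x|$ is concave on every $I_k$. Jensen's
inequality gives $|\Pi_k(T)|\ge1$ for all $k$, so $|\Pi(T)|\ge1$.

Now define
\[
  E(z):=\frac{e^{-G(z)}\,\Pi(z)}{z^2-x_1^2}.
\]
The denominator cancels against $\Pi_1\Pi_{-1}$. Hence $E$ is
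continuous and of finite order on the closed upper half-plane. By the
definition of $\nu$, the function $e^{-i\theta}E$ is real on $\R$, so $E$
continues across $\R$ by reflection. Since $W(T)=0$ and $T<x_1\le T+C$,
\begin{equation} \label{eq_504}
  |E(T)|\ge c/T .
\end{equation}
For $\Im z\ge\eta$, Lemma~\ref{lem_3_1}(iii) gives
$|e^{-iLz}E(z)|\le C|z^2-x_1^2|^{-1}$. By the Paley--Wiener theorem,
\[
  E(z)=\int_L^\infty b_0(\ell)e^{iz\ell}\,d\ell\quad(\Im z>\eta),\qquad
  b_0(\ell)=\frac{e^{\eta\ell}}{2\pi}\int_\R E(t+i\eta)e^{-it\ell}\,dt .
\]
By the Cauchy--Schwarz inequality, the integral of $|z^2-x_1^2|^{-1}$
over $\Im z=\eta$ is at most $\pi/\eta$. Thus $b_0$ is continuous and
$|b_0(\ell)|\le Ce^{\eta(\ell-L)}$. It is real because
$E(-\bar z)=\overline{E(z)}$.

Finally, put $\widetilde Z:=Z+\beta E$ and $b:=\beta b_0$, where
\[
  \beta:=\frac{\alpha-e^{-i\theta(T)}Z(T)}{e^{-i\theta(T)}E(T)}\in\R .
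\]
Then $\widetilde Z$ satisfies \eqref{eq_102} and has the prescribed
value at $T$. Since $L\ge cT$, the bounds \eqref{eq_501} and
\eqref{eq_504} give $|\beta|\le e^{o(L)}$, uniformly in $\alpha$. Hence
$|b(\ell)|\le e^{\eta\ell}$ for all sufficiently large $T$.
\hfill $\Box$

\subsection{Manifolds with the same short geodesics}
\label{section_5_2}

The function $F_T$ depends on $M$ only through $n$, $V$, and the
restriction of the measure $\sum_\gamma A_\gamma\delta_{\ell_\gamma}$ to
$[0,L(T)]$. For a surface, this restriction is determined by the length
spectrum up to $L(T)$.

\begin{corollary} \label{cor_5_1}
Let $M$ and $M'$ be closed connected orientable hyperbolic
$n$-manifolds of volume $V$ and systole at least $\ell_0$. Suppose that
their measures $\sum_\gamma A_\gamma\delta_{\ell_\gamma}$ agree on
$[0,L(T)]$, and that $T\ge2$ and $0<\eps<1$ satisfy \eqref{eq_107}. Then
\[
  |\lambda_j(M)-\lambda_j(M')|\le CT\exp(-c_0\eps^{3/2}T)
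\]
for every $j$ with $\lambda_j(M)<\rho^2+(1-\eps)^2T^2$.
\end{corollary}

\begin{proof}
The two manifolds have the same function $F_T$. The two sets of
admissible $T'$ in Theorem~\ref{thm_1} intersect, since each has measure
greater than $1/2$. For a common $T'$, composing the two bijections
matches the points $\pm r_j(M)$ and $\pm r_j(M')$ in the rectangle within
$2\exp(-c_0\eps^{3/2}T)$. Applying $z\mapsto\rho^2+z^2$ matches the
eigenvalues below $\rho^2+T'^2$, each taken twice, within the stated
bound. Among all matchings of two finite multisets of real numbers, the
increasing one minimizes the largest displacement. This proves the
assertion.
\end{proof}

\section{Examples in dimensions two and three} \label{section_6}

For $n=3$, we have $p(t)=Vt^2/(2\pi)$. The integrals \eqref{eq_104} and
\eqref{eq_105} are elementary, and we obtain
\[
  \theta(t)=\frac{Vt^3}{6\pi},\qquad
  L(T)=\frac{VT^2}{4\pi}=\frac14L_H(T),\qquad
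  W(t)=\frac V{6\pi}(T^2-t^2)^{3/2}.
\]

For $n=2$, we have $p(t)=\frac12Vt\tanh(\pi t)$. Thus $L(T)\le VT/\pi$,
with asymptotic equality, whereas $L_H(T)\sim VT$. For fixed $0<x\le1$,
dominated convergence in \eqref{eq_105} gives
\[
  \lim_{T\to\infty}\frac{W(xT)}{VT^2}
  =\frac1{2\pi}\left(\sqrt{1-x^2}-x^2\log\frac{1+\sqrt{1-x^2}}x\right).
\]

By the prime geodesic theorem, a fixed manifold has
$\exp((2\rho+o(1))x)$ closed geodesics of length at most $x$. If
\eqref{eq_103} uses $N$ geodesics at a given height, then \eqref{eq_106}
uses $N^{2/\pi+o(1)}$ of them on a surface and $N^{1/2+o(1)}$ on a
three-manifold.

\end{document}
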